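\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal Noise-Tolerant Detection and Ranging of Diffusive Objects Using Quantum Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Finding a rough object in strong background light is the basic task of a LIDAR. Adding polarization correlations to the time correlations of photon pairs improves the signal-to-noise ratio by a fixed factor, and quantum illumination improves the error exponent by up to 6~dB when the reflectance is fixed. Here, we determine the best error exponent per transmitted photon for a weakly reflecting, possibly depolarizing, diffusive object that is probed through many independent speckle realizations. We show that down-converted pairs with a stored reference beam reach the limit of all quantum schemes, in both detection and ranging and at every noise level. We then bound all non-adaptive schemes that do not store the reference, including coincidence counting, heralded sources and arbitrary non-classical probes. In bright noise, the pair scheme exceeds this bound by 11.06~dB in detection and 8.27~dB in ranging. Furthermore, these gains are exact for polarization-maintaining and for fully depolarizing objects.
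\end{abstract}

\maketitle

A LIDAR has to decide whether an object is present, and how far away it is, from a faint return that is buried in background light. Photon pairs from spontaneous parametric down-conversion (SPDC) help because a locally kept reference photon carries information about the signal photon. Kuniyil \emph{et al.}~\cite{kuniyil} found that using time and polarization correlations (TPC), instead of time correlations (TC) alone, raises the coincidence signal-to-noise ratio (SNR) by a factor of 2.85, and that the polarization correlation survives scattering from a rough surface. Later work has used non-local dispersion cancellation~\cite{blakey}, likelihood analysis of heralded counts~\cite{mrozowski}, photon-number correlations~\cite{ortolano} and polarization entanglement~\cite{matta}. In all of these schemes the reference is measured without regard to the return. This leaves two questions: how much noise tolerance can quantum correlations provide for a rough object, and how much of it can be reached in this way?

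Quantum illumination (QI) stores the reference until the return arrives~\cite{lloyd}. For a mirror-like object it improves the exponent of the error probability by up to 6~dB over a laser of equal energy~\cite{tan}, and this is optimal~\cite{nairgu}. The optimum is reached by converting the correlations into a displacement of the reference beam~\cite{shi} and by high-dimensional Bell states~\cite{pannu}. A 6~dB gain also holds in ranging~\cite{ranging}. (The 9~dB figure of Ref.~\cite{pannu} gives a sequential stopping rule to the quantum system alone.) A rough surface randomizes the phase and amplitude of the return. If only the phase is unknown, identical measurements on each mode pair give no advantage~\cite{shiraiwa}, but the conversion receiver keeps 6~dB~\cite{chen}. For a single frozen speckle, the error probability no longer decays exponentially and only a small advantage remains~\cite{fading,nairgu,chen}.

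In this letter, we let every scheme spread its photons over independent speckle realizations, as can be done by changing the time, frequency or angle of illumination. We show that the pair scheme then detects a diffusive object as efficiently as a mirror of the same mean reflectance, however the object scrambles the polarization, and that no scheme does better. Our main result is a tight limit for schemes that do not store the reference. It holds for every probe state and shows that these schemes cannot avoid the cost of speckle. The resulting quantum advantage is well above 6~dB. All results are analytical and are derived in the appendix.

We call one speckle realization a \emph{cell}. A cell has $M$ temporal modes in each of two polarizations, where $M$ can be chosen freely. The object acts on all temporal modes of a cell through the same $2\times2$ Jones matrix
\begin{equation}
J=\sqrt{\kappa}\,K ,
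\end{equation}
which is unknown and independent from cell to cell. The entries of $K$ are jointly circular complex Gaussian, with zero mean and any fixed covariance. We normalize the largest eigenvalue of $\E K^\dagger K$ to one, so that $\kappa\ll1$ is the mean round-trip reflectance for the best input polarization $e$. For a polarization-maintaining object, $K$ is a Gaussian scalar times a fixed unitary. For a fully depolarizing object, its entries are independent and identically distributed.

Each received mode also contains unpolarized thermal noise with mean photon number $N_b>0$, whether or not the object is present~\cite{tan,nairgu}. We write $G=1+N_b$. A Gaussian reflectance needs a cutoff, and we set $J=0$ when $\kappa\|K\|^2>\min(1,N_b)$. This event has a probability exponentially small in $1/\kappa$, so $\bar\kappa=\E\|Je\|^2$ satisfies $\bar\kappa/\kappa\to1$ as $\kappa\to0$. In \emph{detection}, the object is present or absent in a single range bin ($m=1$). In \emph{ranging}, it occupies one of $m\ge2$ bins, each with its own $2M$ received modes per cell~\cite{ranging,ortolano}. The hypotheses are equally likely.

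The pair scheme adapts the conversion receiver of Shi, Zhang and Zhuang~\cite{shi} to two polarizations and several bins. In each cell, an SPDC source emits $M>2m$ two-mode squeezed vacua with $N_s$ photons per signal mode. The signal is sent with polarization $e$ and the reference is stored. Both polarizations of every bin are heterodyned, which gives $2m$ vectors in $\mathbb{C}^M$. Their complex conjugates are orthonormalized in the order of the bins and define two reference modes for each bin. These modes are selected by linear optics and their photons are counted. The total efficiency of the reference arm is $\eta$. After $L$ cells, a bin is declared occupied if it has collected at least $\theta L$ counts. No estimate of the phase, amplitude or polarization of the return is needed.

We first consider the figure of merit of Ref.~\cite{kuniyil}, the ratio of excess counts to accidental counts. A heralded photon returns with probability at most $\kappa$ and competes with at least one background mode. Even an ideal TPC scheme therefore has $\mathrm{SNR}\le\kappa/N_b$. In detection, the pair scheme gives (see appendix~\ref{app:count})
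\begin{equation}
\mathrm{SNR}\ \ge\ \frac{(M-2)\,\bar\kappa}{2(1+N_b)} .
\label{eq:snr}
\end{equation}
The improvement grows with the number of modes, as in Lloyd's proposal~\cite{lloyd}. Moreover, the background never reaches a photon counter. An empty bin gives at most $2N_s$ mean counts per cell for any $N_b$, so noise cannot saturate the counters.

The SNR alone does not establish an advantage, since a bright laser pulse also has a large SNR~\cite{shapirolloyd}. We therefore use the error exponent per photon,
\begin{equation}
\xi=\lim_{N\to\infty}\frac{-\ln P_e}{N},
\end{equation}
where $P_e$ is the error probability and $N$ is the mean number of transmitted photons. As usual in QI, the limit is taken by repeating a probe, which here may extend over any finite block of cells. Let $\xi_{\rm opt}$ be the supremum of $\xi$ over all schemes. For both detection and ranging, we find
\begin{equation}
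\frac{\bar\kappa}{1+N_b}\ \le\ \xi_{\rm opt}\ \le\ \frac{\kappa}{1+N_b}+O(\kappa^2).
\label{eq:opt}
\end{equation}
The pair scheme approaches $\eta$ times the lower bound (see appendix~\ref{app:count}). The upper bound extends that of Nair and Gu~\cite{nairgu} to ranging. It also holds if each cell is prepared adaptively from earlier returns with an arbitrary quantum memory, where $N$ is then the mean number of photons sent when no object is there (see appendix~\ref{app:all}).

We now turn to the schemes with which this should be compared. We call a scheme \emph{storage-free} if neither the probe nor the measurement of the reference depends on the returned light. The probe may be any state of any number of modes, and may be entangled across the cells of a block. The receiver knows the outcome of the reference measurement and may measure all the returned light jointly. This class contains TC, TPC, the schemes of Refs.~\cite{blakey,mrozowski,ortolano,matta}, and all non-adaptive laser, squeezed-light and number-state LIDARs. Let $\xi_{\rm sf}$ be the supremum of $\xi$ over this class. For $0<s<1$, define
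\begin{align}
C_s(x)&=\ln\!\big[G^{1-s}(G+x)^s-N_b^{1-s}(N_b+x)^s\big],\nonumber\\
c_s&=\sup_{x>0}C_s(x)/x .
\label{eq:cs}
\end{align}
Here $C_s(x)$ is the Chernoff function of two thermal states with means $N_b$ and $N_b+x$. For every $N_b>0$ and every covariance of $K$, we prove in appendices~\ref{app:one} and~\ref{app:many} that
\begin{equation}
\limsup_{\kappa\to0}\frac{\xi_{\rm sf}}{\kappa}\ \le\
\begin{cases}
\sup_s c_s & \text{(detection)},\\[2pt]
2c_{1/2} & \text{(ranging)}.
\end{cases}
\label{eq:sf}
\end{equation}
For polarization-maintaining and fully depolarizing objects the limit exists and equality holds, with laser pulses and photon counting as an optimal scheme. For these objects, non-classical light without a stored reference thus gains nothing at leading order over a laser pulse of the right energy. The optimality of coherent light among single-mode probes of a weak mirror is known~\cite{bradshaw}. In Eq.~\eqref{eq:sf} the optimization is done before the limit, so the numbers of photons and modes may grow arbitrarily as $\kappa$ decreases. This is essential, because the best probes have of order $1/\kappa$ photons per cell.

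Equations~\eqref{eq:opt} and~\eqref{eq:sf} give the advantage of the pair scheme over every storage-free scheme (see appendix~\ref{app:const}):
\begin{equation}
\liminf_{\kappa\to0}\frac{\xi_{\rm opt}}{\xi_{\rm sf}}\ \ge\ \frac{N_b}{1+N_b}\times
\begin{cases}
12.75 & \text{(detection)},\\
6.72 & \text{(ranging)}.
\end{cases}
\label{eq:gain}
\end{equation}
The detection gain exceeds 6~dB whenever $N_b\ge0.46$. At every $N_b>0$, it is also strictly larger than the best gain over a laser for a weak mirror, which is $(1+\sqrt{N_b/G})^2$~\cite{tan,nairgu,pannu}. For the two types of object above, the gains converge to 11.06~dB and 8.27~dB as $N_b\to\infty$, so these figures cannot be improved.

The origin of the gain is as follows. Without a stored reference, a weak return of $x$ photons with a random phase gives evidence only at order $x^2$. A strong return is wasteful, because the cell may fall on a dark speckle. In bright noise the best compromise for detection is $x\approx3.5N_b$ per illuminated mode. This trade-off is the optimum-diversity problem of classical fading channels, where the constant $1/6.72\approx0.149$ is well known~\cite{pierce,kennedy}. The pair receiver instead moves the signal into reference modes whose background is $N_s$, which the transmitter can make small. The evidence then stays linear in $x$ for weak returns, and the photons can be spread over many cells without penalty.

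A finite source brightness is enough to pass 6~dB. For $N_s=10^{-4}$, $\eta=1$ and $M\approx10^3G/\kappa$, the pair scheme has $\xi\ge0.52\,\kappa/(G+N_s)$ for small $\kappa$. At $N_b=20$, this is a detection gain of 8.0~dB over Eq.~\eqref{eq:sf}. Loss in the reference arm only multiplies the attainable exponent by $\eta$, so in bright noise an advantage survives up to 11~dB of such loss.

In conclusion, we have found the best error exponent for detecting and ranging a weakly reflecting diffusive object, and a tight limit for schemes that do not store the reference. Time and polarization coincidences, however they are refined, remain subject to Eq.~\eqref{eq:sf}. The same type of source with a stored reference exceeds that limit by up to 11~dB and reaches the quantum optimum. The result needs independent speckle realizations, a large time-bandwidth product and programmable mode selection, and it assumes ideal heterodyning and no dark counts. The largest gains need $N_b\gtrsim1$, which at optical wavelengths means injected noise or jamming. Whether Eq.~\eqref{eq:sf} also holds with classical feedback under a fixed energy budget is left open.

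\section*{Appendix}
\setcounter{subsection}{0}

We write $\|\cdot\|$ for the operator norm and $\|X\|_p=(\Tr|X|^p)^{1/p}$. Let $\tau$ be the background state of one bin in one cell, and let $\tau(v)$ be this state displaced by $v\in\mathbb{C}^{2M}$. For a given $J$, acting equally on all temporal modes, the channel $\Phi_J$ maps the coherent state $|\alpha\rangle$ to $\tau(J\alpha)$. The object is described by $\Phi=\E\,\Phi_J$. A channel is determined by its action on coherent states, so $\Phi_J$ has three equivalent forms:
\begin{enumerate}
\item[(i)] pure loss with matrix $J/\sqrt G$, followed by a quantum-limited amplifier of gain $G$;
\item[(ii)] pure loss with matrix $J$, followed by a Gaussian random displacement of covariance $N_b$;
\item[(iii)] heterodyning with outcome $z$, followed by preparation of a Gaussian state with mean $Jz$ and thermal covariance $N_b-JJ^\dagger\ge0$.
\end{enumerate}
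The matrices $J$ and $e^{i\varphi}J$ have the same distribution. Hence $\Phi$ ignores coherences between different values of the total photon number $\hat n$, and its output commutes with $\hat n$ and with $\tau$.

\subsection{Counting statistics of the reference modes}\label{app:count}

Fix $J$, put $r=\|Je\|^2\le1$, and let the object be in bin $b$. Let $w$ be the heterodyne vector of this bin for the polarization along $Je$. It is a linear combination of the two measured vectors, and its entries are independent with variance $G+rN_s$. The orthogonal polarization and the other bins are independent of $w$ and of the reference. Given the outcomes, the reference is a displaced thermal state~\cite{shi} with displacement $d$ and noise $N_s-\mu$ per mode, where
\begin{equation}
d=\frac{\sqrt{rN_s(1+N_s)}}{G+rN_s}\,w^*,\qquad
\mu=\frac{rN_s(1+N_s)}{G+rN_s}.
\end{equation}
The entries of $d$ are independent circular Gaussians of variance $\mu$.

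The modes assigned to bins before $b$ are chosen independently of $d$, so they are thermal with mean $N_s$. The modes assigned to later bins are orthogonal to $d$, so they are thermal with mean $N_s-\mu$. If there is no object, all modes are thermal with mean $N_s$. The count $n_0$ of any empty bin therefore satisfies
\begin{equation}
\E\,q^{n_0}\le[1-N_s(q-1)]^{-2}
\end{equation}
for $1<q<1+1/N_s$.

The two modes of bin $b$ contain the whole component of $d$ orthogonal to the earlier modes. Its squared length is a sum of $M_b=M-2(b-1)$ independent exponential variables of mean $\mu$. Let $0<t<1$, $u=\eta(1-t)$ and $h=1+(N_s-\mu)u$. A mode with displacement $d_j$ has the count generating function $h^{-1}e^{-u|d_j|^2/h}$. Averaging over $d$ gives, for the count $n_1$ of the occupied bin,
\begin{equation}
\E[t^{n_1}|J]=\frac{1}{h^{2}}\Big(1-\frac{\mu u}{1+N_su}\Big)^{M_b}\le e^{-(1-t)yr},
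\end{equation}
where $y=\eta(M-2m+2)N_s/(G+N_s)$. For $m=1$ the mean count is $\eta[2N_s+(M-2)\mu]$, against $2\eta N_s$ without the object. Since $\mu\ge rN_s/G$, Eq.~\eqref{eq:snr} follows.

An error requires the occupied bin to fall below the threshold or an empty bin to reach it. The cells are independent, so Markov's inequality and the union bound give
\begin{align}
P_e&\le e^{-LA}+m\,e^{-LB},\nonumber\\
A&=\theta\ln t-\ln\E\,e^{-(1-t)yr},\label{eq:finite}\\
B&=\theta\ln q+2\ln[1-N_s(q-1)].\nonumber
\end{align}
Fix $\theta>0$ and the photon number per cell $\nu=MN_s$, and let $M\to\infty$ with $q=1/(2N_s)$. Then $B\to\infty$. Next let $\theta\to0$ and then $t\to0$. The exponent per photon guaranteed by Eq.~\eqref{eq:finite} tends to $-\nu^{-1}\ln\E\,e^{-\eta\nu r/G}$, which tends to $\eta\bar\kappa/G$ as $\nu\to0$. This proves the lower bound in Eq.~\eqref{eq:opt}.

For the example in the main text, keep $N_s=10^{-4}$ and $y\kappa=0.1$ as $\kappa\to0$. Then $r/\kappa\to\|Ke\|^2$, a sum of at most two independent exponential variables with total mean one. The limit of $A$ is therefore at least $\theta\ln t+\ln[1+0.1(1-t)]$. The choice $\theta=0.0155$, $t=0.17$, $q=77$ gives $A,B>0.052$, while $\kappa\nu\to0.1(G+N_s)$ for $\eta=1$.

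\subsection{Limit for arbitrary schemes}\label{app:all}

We use form (i), as in Ref.~\cite{nairgu}. Averaging over the phase of $J$ is equivalent to measuring the photon number after the loss and discarding the result. On $n$ input photons, the outcome zero has the measurement operator $W_J=(1-J^\dagger J/G)^{\otimes n}$, and the amplifier then outputs $\tau$. With $W=\E W_J$, it follows that
\begin{equation}
\Phi(\sigma)=\Tr(W\sigma)\,\tau+\Psi(\sigma),
\label{eq:split}
\end{equation}
where $\Psi$ is completely positive. Also $\E\ln W_J\ge-\beta\hat n$, where
\begin{equation}
\beta=\|\E\ln(1-J^\dagger J/G)\|\le\kappa/G+O(\kappa^2).
\end{equation}

Consider any adaptive scheme with $L$ cells. Run it without an object, and keep the emitted light in an inaccessible register. Let $\omega_D$ be the unnormalized state of this register when the final decision is $D$. If an object is present, dropping $\Psi$ in every cell can only lower the probability of $D$. Thus, for an object in any bin,
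\begin{equation}
\Pr(D\,|\,\text{object})\ge\Tr(\omega_DW^{\otimes L}).
\label{eq:common}
\end{equation}
Suppose that $\omega\ge0$ has trace $p$ and $\Tr\omega\hat n\le N$. Jensen's inequality, applied to the state $\omega/p$ and then to the Jones matrices, gives $\Tr(\omega W^{\otimes L})\ge p\,e^{-\beta N/p}$.

In detection, take $D$ to be ``absent''. The miss and false-alarm probabilities then satisfy
\begin{equation}
P_{\rm miss}\ge(1-P_{\rm fa})\,e^{-\beta N/(1-P_{\rm fa})}.
\end{equation}
In ranging, the right side of Eq.~\eqref{eq:common} does not depend on the true bin. Summing over wrong decisions and taking $\omega=\sum_D\omega_D$ gives $P_e\ge(1-1/m)e^{-\beta N}$. In both cases $\xi\le\beta$, which completes Eq.~\eqref{eq:opt}.

\subsection{Storage-free schemes in a single cell}\label{app:one}

For $\rho\ge0$ commuting with $\tau$, put $Q_s(\rho)=\Tr\tau^{1-s}\rho^s$. This function is increasing and concave in $\rho$. Fix $\epsilon>0$ and $0<s_0<1/2$. We show that, for all sufficiently small $\kappa$,
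\begin{equation}
-\ln Q_s(\Phi(\sigma))\le(c_s+\epsilon)\,x,\qquad x=\kappa n,
\label{eq:onecell}
\end{equation}
simultaneously for all $M$, all $n$, all $n$-photon states $\sigma$ and all $s\in[s_0,1-s_0]$. The case $n=0$ is trivial. We treat large, small and intermediate $x$ separately, after three preliminary facts.

First, $\|K\|^2\le\Tr K^\dagger K=\sum_{i=1}^4\lambda_i|g_i|^2$, where the $g_i$ are independent unit complex Gaussians, $\lambda_i\ge0$ and $\sum_i\lambda_i\le2$. Minkowski's inequality and the event $\max_i|g_i|^2\le1/(4x)$ give, respectively,
\begin{align}
\E\|K\|^{2k}&\le2^kk!,\nonumber\\
\Pr\big[\|K\|^2\le1/(2x)\big]&\ge(1+4x)^{-4}.
\label{eq:moments}
\end{align}

Second, for states commuting with $\tau$,
\begin{equation}
|Q_s(\rho)-Q_s(\rho')|\le\|\rho-\rho'\|_1^s .
\label{eq:cont}
\end{equation}
Indeed, $\rho\le\rho'+\Delta$ with $\Delta=|\rho-\rho'|$. On each photon-number sector, $\tau$ is a scalar and $\Tr(\rho'+\Delta)^s\le\Tr\rho'^s+\Tr\Delta^s$ by Rotfel'd's inequality~\cite{bhatia}. H\"older's inequality then gives $Q_s(\Delta)\le(\Tr\Delta)^s$.

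Third, define $\langle X,Y\rangle_\tau=\Tr(\tau^{-1/2}X\tau^{-1/2}Y)$ for Hermitian operators, with norm $\|X\|_\tau$. If $X$ commutes with $\tau$, the Cauchy--Schwarz inequality gives $\|X\|_1\le\|X\|_\tau$. In terms of the mode operators $\hat a$, we have $\tau(v)=e^{-|v|^2/G}e^{v\cdot\hat a^\dagger/G}\,\tau\,e^{v^*\cdot\hat a/G}$, and Wick's theorem gives
\begin{equation}
\langle\tau(v),\tau(v')\rangle_\tau=\exp\!\big(2\,\mathrm{Re}\,v^\dagger v'/\sqrt{N_bG}\big).
\end{equation}
Its phase average is $\sum_k|v^\dagger v'|^{2k}/[k!^2(N_bG)^k]$. Let $\Gamma_k(X)$ be the matrix of normally ordered moments of $X$ with $k$ creation and $k$ annihilation operators, so that $\Gamma_k(|\alpha\rangle\langle\alpha|)=(\alpha\alpha^\dagger)^{\otimes k}$. For any Hermitian $X$ that commutes with $\hat n$ and has bounded photon number,
\begin{equation}
\|\Phi(X)\|_\tau^2=\sum_{k\ge0}\frac{\|\E\,J^{\otimes k}\Gamma_k(X)J^{\dagger\otimes k}\|_2^2}{k!^2\,(N_bG)^k}.
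\label{eq:chi}
\end{equation}
The bilinear version of this identity holds for phase-averaged coherent states by the series above. It extends to such $X$ because they are finite linear combinations of the Taylor coefficients in $\alpha,\alpha^*$ of the phase average of $e^{|\alpha|^2}|\alpha\rangle\langle\alpha|$. The same identity holds for a fixed $J$, without the average. For an $n$-photon state, $\Gamma_k=\frac{n!}{(n-k)!}\gamma_k$ for $k\le n$ and $\Gamma_k=0$ otherwise, where $\gamma_k$ is the reduced state of $k$ photons.

\emph{Large $x$.} Equation~\eqref{eq:split} gives $Q_s\ge\Tr W\sigma\ge\E(1-\|J\|^2/G)^n$. The last power is at least $1/2$ when $\|K\|^2\le1/(2x)$. By Eq.~\eqref{eq:moments},
\begin{equation}
-\ln Q_s\le\ln2+4\ln(1+4x).
\end{equation}
This is below $\epsilon x$ for $x\ge x_1$, where $x_1$ depends only on $\epsilon$.

\emph{Small $x$.} For a state $\rho$ commuting with $\tau$, H\"older's inequality gives $Q_s(\rho)\ge\|\rho\|_\tau^{-2(1-s)}$. By Eqs.~\eqref{eq:moments} and~\eqref{eq:chi},
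\begin{equation}
-\ln Q_s\le\|\Phi(\sigma)\|_\tau^2-1\le\sum_{k\ge1}\Big(\frac{4x^2}{N_bG}\Big)^k .
\end{equation}
This is below $\epsilon x$ for $x\le x_0$, where $x_0>0$ depends only on $\epsilon$ and $N_b$.

\emph{Intermediate $x$.} For $x_0\le x\le x_1$, the photon number $n$ diverges as $\kappa\to0$. We replace $\sigma$ by a mixture of coherent states, with errors that do not depend on $M$. The first step is a spectral truncation of the kind used in dimension-free de Finetti theorems~\cite{jeronimo} (see also Ref.~\cite{miyamoto}), for which we give a direct proof.

Let $P$ project onto the eigenvectors of $\gamma_1$ with eigenvalues above $n^{-1/2}$. Its rank is at most $\sqrt n$. Put $P^\perp=1-P$ and $Z=(P^\perp\otimes1)\gamma_k$, where $P^\perp$ acts on the first photon. Then $\|Z\|\le1$ and $\Tr\gamma_kZ=\|Z\|_2^2$. For $k=1$, we have $\|Z\|_2^2\le n^{-1/2}$. For $k\ge2$, choose $\ell=\lfloor(n-1)/(k-1)\rfloor$ disjoint groups of $k-1$ photons among photons $2,\dots,n$. Let $Z_j$ be $Z$ acting on photon 1 and group $j$, and let $\bar Z=\ell^{-1}\sum_jZ_j$. Permutation symmetry and the Cauchy--Schwarz inequality give
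\begin{equation}
\|Z\|_2^4=|\Tr\sigma\bar Z|^2\le\Tr\sigma\bar Z^\dagger\bar Z\le\frac1\ell+\|Z_1^\dagger Z_2\|_2 ,
\end{equation}
where the last norm is taken on the $2k-1$ photons involved. The two operators share only photon 1, so $\|Z_1^\dagger Z_2\|_2^2=\Tr S^2$ with $S=\Tr_{2\dots k}ZZ^\dagger$. Since $\gamma_k^2\le\gamma_k$, we have $0\le S\le P^\perp\gamma_1P^\perp$ and thus $\Tr S^2\le n^{-1/2}$. Expanding $1-P^{\otimes k}$ into $k$ terms that each contain a factor $P^\perp$, we obtain
\begin{align}
\delta_k&\equiv\|\gamma_k-P^{\otimes k}\gamma_kP^{\otimes k}\|_2\le2k\|Z\|_2\nonumber\\
&\le2k\,(\ell^{-1}+n^{-1/4})^{1/4}.
\end{align}
Hence $\delta_k\to0$ for each fixed $k\ge1$, uniformly in $\sigma$ and $M$. Also $\delta_k\le\|\gamma_k\|_2\le1$.

Let $\sigma'$ be $\sigma$ with the modes outside $P$ reset to vacuum. Then $\Gamma_k(\sigma')=P^{\otimes k}\Gamma_k(\sigma)P^{\otimes k}$, and Eq.~\eqref{eq:chi} for a fixed $J$ gives
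\begin{equation}
\|\Phi_J(\sigma-\sigma')\|_1^2\le\sum_{k=1}^n\frac{(x_1\|K\|^2)^{2k}\,\delta_k^2}{k!^2\,(N_bG)^k}.
\label{eq:step1}
\end{equation}
Next, let $\sigma''$ be obtained by heterodyning the modes in $P$ and preparing the coherent state that was found. This is a mixture of coherent states with at most $n+\sqrt n$ mean photons. It equals $\sigma'$ after a Gaussian random displacement of covariance $P$. By form (ii), $\Phi_J(\sigma')$ and $\Phi_J(\sigma'')$ arise from the same state by random displacements of covariance $N_b$ and $N_b+JPJ^\dagger$. The relative entropy of the second Gaussian with respect to the first is at most $\Tr(JPJ^\dagger)/N_b$. Pinsker's inequality therefore gives
\begin{equation}
\|\Phi_J(\sigma'-\sigma'')\|_1^2\le2\|K\|^2\sqrt{\kappa x_1}/N_b .
\label{eq:step2}
\end{equation}
For each $K$, the right sides of Eqs.~\eqref{eq:step1} and~\eqref{eq:step2} tend to zero uniformly in $\sigma$, $M$ and $x$. Trace distances are bounded, so dominated convergence over $K$ gives $\|\Phi(\sigma-\sigma'')\|_1\to0$ with the same uniformity.

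For a coherent input $\alpha$, removing the cutoff on $J$ changes the output in trace norm by at most twice the cutoff probability. Without the cutoff, the output is a zero-mean Gaussian state with thermal covariance $N_b+\Sigma$, where $\Sigma=\kappa\,\E K\alpha\alpha^\dagger K^\dagger$ and $\Tr\Sigma\le\kappa|\alpha|^2$. In the eigenmodes of $\Sigma$, with eigenvalues $\Sigma_i$, it is a product of thermal states. Summing the geometric series in each mode gives
\begin{equation}
Q_s=e^{-\sum_iC_s(\Sigma_i)}\ge e^{-c_s\kappa|\alpha|^2}.
\label{eq:coh}
\end{equation}
Concavity of $Q_s$, Jensen's inequality and Eq.~\eqref{eq:cont} now give
\begin{equation}
Q_s(\Phi(\sigma))\ge e^{-c_s\kappa(n+\sqrt n)}-o(1).
\end{equation}
The constants $c_s$ are bounded (see appendix~\ref{app:const}) and $x\le x_1$. Therefore $-\ln Q_s\le c_sx+o(1)$ uniformly. Since $x\ge x_0$, the error is below $\epsilon x$ for small $\kappa$. This proves Eq.~\eqref{eq:onecell}.

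\subsection{Entanglement between cells and heralding}\label{app:many}

Put $\Omega(\sigma)=\tau^{(1-s)/2s}\,\Phi(\sigma)\,\tau^{(1-s)/2s}$, so that $Q_s(\Phi(\sigma))=\|\Omega(\sigma)\|_s^s$, and likewise for several cells. Let $V=e^{-(c_s+\epsilon)\kappa\hat n/s}$. We claim that every $\sigma\ge0$ on $L$ cells satisfies
\begin{equation}
\|\Omega^{\otimes L}(\sigma)\|_s\ge\Tr(\sigma V^{\otimes L}).
\label{eq:tensor}
\end{equation}
For $0<s<1$, $\|\cdot\|_s$ is homogeneous, increasing and superadditive on positive operators. The case $L=1$ thus follows from Eq.~\eqref{eq:onecell} by splitting $\sigma$ into photon-number sectors.

For the induction we adapt King's argument for entanglement-breaking channels~\cite{king} to $s<1$. If $R_z,F_z\ge0$ and $\|F_z\|_s\ge f_z\ge0$, then
\begin{equation}
\Big\|\int R_z\otimes F_z\,dz\Big\|_s\ge\Big\|\int f_zR_z\,dz\Big\|_s .
\label{eq:king}
\end{equation}
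To see this, use monotonicity and rescale $R_z$ to reduce to $\|F_z\|_s=f_z=1$. Let $R=\int R_z\,dz$ and $\Pi_z=R^{-1/2}R_zR^{-1/2}$, which resolve the identity on the support of $R$. Put $Y=\int\Pi_z\otimes F_z\,dz$. The Araki--Lieb--Thirring inequality~\cite{araki} states that $\Tr(R^{1/2}YR^{1/2})^s\ge\Tr R^sY^s$ for $0<s<1$, where $R$ acts on the first factor. The operator Jensen inequality~\cite{bhatia} gives $Y^s\ge\int\Pi_z\otimes F_z^s\,dz$. Since $\Tr F_z^s=1$, the trace is at least $\Tr R^s$, which is Eq.~\eqref{eq:king}.

By form (iii), $\Omega(\sigma)=\int\Tr(H_z\sigma)R_z\,dz$, where $H_z$ is the heterodyne measurement and $R_z\ge0$. Hence
\begin{equation}
\Omega^{\otimes L}(\sigma)=\int R_z\otimes\Omega^{\otimes(L-1)}(\sigma_z)\,dz,
\end{equation}
with $\sigma_z=\Tr_1[(H_z\otimes1)\sigma]$. By induction, Eq.~\eqref{eq:king} applies with $f_z=\Tr(\sigma_zV^{\otimes(L-1)})$. Its right side is then $\|\Omega(\tilde\sigma)\|_s$, where $\tilde\sigma=\Tr_{2\dots L}[(1\otimes V^{\otimes(L-1)})\sigma]\ge0$. The case $L=1$ bounds this from below by $\Tr(\sigma V^{\otimes L})$, which proves Eq.~\eqref{eq:tensor}. By Jensen's inequality, any block state with mean photon number $N$ satisfies
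\begin{equation}
Q_s(\Phi^{\otimes L}(\sigma))\ge e^{-(c_s+\epsilon)\kappa N}.
\label{eq:block}
\end{equation}

In a storage-free scheme, the reference can be regarded as measured before transmission. Its outcome $j$ has the same distribution under all hypotheses and leaves the signal in a state $\sigma_j$. Write $Q_{s,j}=Q_s(\Phi^{\otimes L}(\sigma_j))$. The received states for the different hypotheses commute, so Chernoff's theorem~\cite{chernoff} gives the best exponent per block.

In detection, this exponent is $\sup_s\phi(s)$, with $\phi(s)=-\ln\E_jQ_{s,j}$. Equation~\eqref{eq:block} and Jensen's inequality give $\phi(s)\le(c_s+\epsilon)\kappa N$ on $[s_0,1-s_0]$. The function $\phi$ is concave and non-negative on $[0,1]$, so its supremum is at most $1/(1-s_0)$ times its maximum on the smaller interval. In ranging, the exponent is at most that for distinguishing two bins. By symmetry the latter is attained at $s=1/2$, as in Ref.~\cite{ortolano}, and equals $-\ln\E_jQ_{1/2,j}^2\le2(c_{1/2}+\epsilon)\kappa N$. Letting $\kappa\to0$ and then $\epsilon,s_0\to0$ proves Eq.~\eqref{eq:sf}.

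For equality, send one single-mode laser pulse per cell, with $\kappa|\alpha|^2$ fixed. The matrix $\Sigma$ has one non-zero eigenvalue for a polarization-maintaining object, and two equal ones for a fully depolarizing object. The pulse energy can be chosen so that these eigenvalues maximize $C_s(x)/x$, and Eq.~\eqref{eq:coh} is then an equality. The states are diagonal in the number basis of the eigenmodes, so photon counting is optimal. By Eq.~\eqref{eq:cont}, the cutoff has no effect as $\kappa\to0$.

\subsection{Dependence of the gain on the noise level}\label{app:const}

The Chernoff function of two exponential distributions with means $1$ and $1+y$ is
\begin{equation}
\psi_s(y)=\ln[1+(1-s)y]-(1-s)\ln(1+y).
\end{equation}
Thermal counts are Poisson counts of an exponentially distributed intensity. In turn, heterodyning a thermal state gives an exponentially distributed intensity whose mean is larger by one. Processing cannot increase the Chernoff function, so
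\begin{equation}
\psi_s(x/G)\le C_s(x)\le\psi_s(x/N_b).
\end{equation}
With $a_s=\sup_y\psi_s(y)/y$, this gives
\begin{equation}
a_s/G\le c_s\le a_s/N_b .
\label{eq:sandwich}
\end{equation}
The maximum of $\psi_s(y)$ over $s$ is $u-1-\ln u$, where $u=\ln(1+y)/y$. The two constants needed are therefore
\begin{align}
\sup_sa_s&=\max_{y>0}\frac{u-1-\ln u}{y}\approx0.07838,\nonumber\\
2a_{1/2}&=\max_{y>0}\frac1y\ln\frac{(2+y)^2}{4(1+y)}\approx0.14878,
\end{align}
with maxima at $y\approx3.55$ and $y\approx3.07$. Their reciprocals exceed $12.75$ and $6.72$, and correspond to 11.06~dB and 8.27~dB. Equations~\eqref{eq:opt}, \eqref{eq:sf} and~\eqref{eq:sandwich} now give Eq.~\eqref{eq:gain}. Equation~\eqref{eq:sandwich} also shows that $Gc_s\to a_s$ uniformly in $s$ as $N_b\to\infty$, which gives the limiting gains.

Finally, the coherent-state exponent for a mirror~\cite{tan} states that $\Tr\tau^{1-s}\tau(v)^s\ge e^{-g|v|^2}$ for all $s$, with $g=(\sqrt G-\sqrt{N_b})^2$. Averaging over a Gaussian $v$ of variance $x$ and using concavity gives $C_s(x)\le\ln(1+gx)$. Since $\psi_s'(y)\le y/4$, we also have $C_s(x)\le x^2/(8N_b^2)$. The second bound for small $x$ and the first for all other $x$ give $\sup_sc_s<g$. The detection gain is therefore strictly larger than $1/(Gg)=(1+\sqrt{N_b/G})^2$ at every noise level.

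\end{document}
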